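# Oscillatory Onset of Turing Instabilities in Heterogeneous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a homogeneous two-species reaction-diffusion system the Turing instability is stationary, and leading-order asymptotics suggest the same for slowly varying media. We prove that this fails at the next order. Near the most unstable point, modes drift with velocity
$$\frac{D_uD_v}{D_v-D_u}\,\nabla\log\left|\frac{g_u}{f_v}\right|,$$
where $D_u,D_v$ are the diffusivities and $f_v,g_u$ the off-diagonal entries of the Jacobian. The leading eigenvalue is generically non-real when this point is interior to an interval, or on the boundary of a planar domain. For an interior point in any higher dimension, generically a positive fraction of the near-critical modes oscillate, and the leading mode does so on an explicit open set of media. On an interval we show that the nonlinear system undergoes a Hopf bifurcation. It produces stable drifting patterns whenever the corresponding homogeneous Turing bifurcation is supercritical.

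## 1. Introduction

Turing's theory of morphogenesis [1] distinguishes stationary from oscillatory instabilities, and with two species only the first can be driven by diffusion. Real tissues are rarely uniform, and the review of Krause *et al.* [2] describes how the theory extends to kinetics that vary slowly in space. Its account rests on the one-dimensional WKBJ analysis of [3], in which the classical conditions apply pointwise and unstable growth rates are real to leading order. That analysis has since been extended to cross-diffusion [4] and to the Swift–Hohenberg equation [5].

Simulations in heterogeneous media nevertheless often show patterns in perpetual motion [6, 7]. This has been explained as a secondary instability of large spikes [4, 8], and the review places it outside near-equilibrium theory. Hopf bifurcations of heterogeneous states have also been found numerically in a model without a local Turing instability [9], and analytically in a predator–prey model [10]. The closest physical precedents are drift between unequal parameter ramps, which comes from nonlinear wavenumber selection [11, 12], and instability driven by differential flow [13].

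Here we show that the primary Turing instability is itself oscillatory in broad classes of media, and we compute its frequency. The frequency vanishes in the limit of slow variation, which is consistent with [3], but it determines the type of bifurcation. We know of no earlier result of this kind for general kinetics.

Our methods draw on semiclassical spectral theory. Non-self-adjoint wells at isolated points of phase space are treated in [14], and self-adjoint wells on loops in [15]. Our operator is a non-self-adjoint system whose well is a sphere of wavevectors. We borrow the passage from approximate to exact eigenvalues from Tang and Zworski [16], and a way of testing trace formulae from Ikawa [17].

In Section 2 we recall the local dispersion relation and state the results. In Section 3 we derive a normal form and an energy identity. Sections 4 and 5 treat interior and boundary onset, and Section 6 treats the nonlinear problem. We close in Section 7 with the questions that remain.

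## 2. Near-Equilibrium Analysis

### (a) The Local Dispersion Relation

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. Perturbations $\mathbf w=(u,v)$ of a slowly varying base state satisfy
$$\partial_t\mathbf w=L\mathbf w,\qquad L=\varepsilon^2\mathbf D\nabla^2+\mathbf J(x),\qquad \mathbf J=\begin{pmatrix}f_u&f_v\\ g_u&g_v\end{pmatrix},$$
with Neumann conditions. Here $\mathbf D=\operatorname{diag}(D_u,D_v)$, $0<D_u<D_v$, and $\mathbf J$ is real and smooth on $\overline\Omega$. An eigenvalue is *leading* if its real part is maximal. The local growth rate is
$$\sigma(x)=\max_{\kappa\ge0}\ \max\operatorname{Re}\operatorname{spec}\big(\mathbf J(x)-\kappa^2\mathbf D\big).$$
We assume throughout:

**(A)** $\sigma$ attains its maximum $\sigma_0\ge0$ at a single point $x_0\in\overline\Omega$, and $\mathbf J(x_0)$ is a stable matrix.

As $\mathbf J(x_0)-\kappa^2\mathbf D$ has negative trace, any eigenvalue with real part $\sigma_0$ is real and simple. The determinant of $\mathbf J(x_0)-\sigma_0-\kappa^2\mathbf D$ is a non-negative quadratic in $\kappa^2\geq0$, so it has a double zero $k^2>0$.

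Write the diagonal entries of $\mathbf D^{-1}(\mathbf J-\lambda)$ as $m_\lambda\pm A_\lambda$. At $(x_0,\sigma_0)$ the double zero gives $m_\lambda=k^2$ and $A_\lambda^2=-f_vg_u/(D_uD_v)$, and the negative trace gives $A_\lambda>0$. Hence $f_vg_u<0$ near $x_0$. With $S=(-f_vg_u/(D_uD_v))^{1/2}$, the dispersion relation is
$$(\kappa^2-m_\lambda)^2=(A_\lambda+S)(A_\lambda-S).$$
Near $x_0$ its maximum occurs where $A_\lambda=S$. Thus
$$A_\lambda-S=\gamma(\sigma(x)-\lambda),\qquad \gamma=\frac{D_v-D_u}{2D_uD_v},\qquad \sigma=\frac{D_vf_u-D_ug_v-2\sqrt{-D_uD_vf_vg_u}}{D_v-D_u}. \tag{2.1}$$
At $x_0$ we have $\lambda=\sigma_0-\frac\alpha2(\kappa-k)^2+\cdots$, where $\alpha=8k^2/(\gamma\beta_0)$ and $\beta_0=2S(x_0)$.

### (b) Drift and Oscillatory Onset

Define
$$c(x)=\frac{D_uD_v}{D_v-D_u}\nabla\log\left|\frac{g_u}{f_v}\right|,\qquad b=k\,c(x_0).$$
Suppose that $x_0$ is interior and $H=-\operatorname{Hess}\sigma(x_0)$ is positive definite. For unit vectors $\theta$ and $T>0$, put
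$$V(\theta)=\tfrac12\sqrt{\alpha\,\theta\cdot H\theta},\qquad \Theta(T)=\frac{(2\pi T)^{-(n-1)/2}}{\sqrt{\alpha\det H}}\int_{\mathbb S^{n-1}}\frac{V(\theta)\cos(T\,b\cdot\theta)}{\sinh(TV(\theta))}\,d\theta .$$
For $n\ge2$ we also need the two numbers
$$V_\perp=\min_{b\cdot\theta=0}V(\theta),\qquad \Gamma=\inf_{\substack{0<T_0<T\\ T_0|b|<\pi/2}}\frac1{T-T_0}\log\frac{\Theta(T_0)}{\cos(T_0|b|)\,|\Theta(T)|}.$$
Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $H$, ordered by increasing eigenvalue.

**Theorem 1 (interior onset).** *Let $x_0\in\Omega$, $H>0$ and $b\ne0$. The following hold as $\varepsilon\to0$.*

*(i) If $n=1$, then for each $j\geq0$ there are algebraically simple eigenvalues*
$$\lambda_j^\pm=\sigma_0-\varepsilon(2j+1)V\pm i\varepsilon b+o(\varepsilon).$$
*For fixed $C$, there are no others with $\operatorname{Re}\lambda\ge\sigma_0-C\varepsilon$.*

*(ii) If $n\ge2$ and $\Gamma<V_\perp$, every leading eigenvalue satisfies $|\lambda-\sigma_0|\le C\varepsilon$ and $|\operatorname{Im}\lambda|\ge\varepsilon/C$. This condition is open in $(\alpha H,b)$. When the least eigenvalue of $H$ is simple, it holds in both of the following cases:*

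- *$b$ is small and has any fixed direction not orthogonal to $e_1$;*
- *$b$ is parallel to $e_1$, and then $\lambda=\sigma_0-\varepsilon V(e_1)\pm i\varepsilon|b|+o(\varepsilon)$.*

*(iii) Let $n\ge2$. Suppose, as is generic, that $H$ has simple eigenvalues and that $b_*=\max_i|b\cdot e_i|$ is attained for only one $i$. For each $b'<b_*$ there is $C$ such that at least $C^{-1}\varepsilon^{-(n-1)/2}$ eigenvalues satisfy $|\lambda-\sigma_0|\le C\varepsilon$ and $|\operatorname{Im}\lambda|>\varepsilon b'$. This disc contains $O(\varepsilon^{-(n-1)/2})$ eigenvalues in all.*

**Theorem 2 (boundary onset).** *Let $n=2$ and $x_0\in\partial\Omega$, with outward derivative $\partial_{\mathbf n}\sigma(x_0)>0$. Let $\tau$ be a unit tangent at $x_0$. Every leading eigenvalue satisfies*
$$\operatorname{Re}\lambda=\sigma_0+O(\varepsilon^{3/4}),\qquad|\operatorname{Im}\lambda|=\varepsilon|b\cdot\tau|+o(\varepsilon).$$

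For the nonlinear result, consider
$$\partial_t\mathbf u=\varepsilon^2\mathbf D\,\partial_x^2\mathbf u+\mathbf f(x,\mathbf u,p)$$
on $(0,1)$, with Neumann conditions and smooth $\mathbf f$. Let $\mathbf u^*(x,p)$ be a smooth zero of $\mathbf f$ with stable Jacobian $\mathbf J(x,p)$. As in [3], assume $\partial_x\mathbf u^*=0$ at both ends.

At $x=x_0$, $p=0$, let $B$ and $B_3$ be the second and third derivatives of $\mathbf f$ in $\mathbf u$. Let $\mathbf r_0,\mathbf l_0$ be right and left null vectors of $\mathbf J-\sigma_0-k^2\mathbf D$ with $\mathbf l_0\cdot\mathbf r_0=1$. The classical cubic coefficient for stripes is, up to a positive factor,
$$\mathfrak a=\mathbf l_0\cdot\Big[B_3(\mathbf r_0,\mathbf r_0,\mathbf r_0)-B\big(\mathbf r_0,\{2\mathbf J^{-1}+(\mathbf J-4k^2\mathbf D)^{-1}\}B(\mathbf r_0,\mathbf r_0)\big)\Big].$$

**Theorem 3 (Hopf bifurcation).** *Suppose that Theorem 1(i) applies at $p=0$ with $\sigma_0=0$, and that $\sigma'=\partial_p\sigma(x_0,0)>0$. Fix $M>V/\sigma'$. For small $\varepsilon$ and $|p|\le M\varepsilon$ there is a steady state $\mathbf u_\varepsilon=\mathbf u^*+O(\varepsilon^2)$. It loses stability in a Hopf bifurcation at*
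$$p_\varepsilon=\varepsilon V/\sigma'+o(\varepsilon),\qquad\text{with frequency }\ \varepsilon|b|+o(\varepsilon).$$
*The critical mode is a Gaussian packet of width $\sqrt\varepsilon$ whose carrier wave has velocity $\varepsilon^2(c(x_0)+o(1))$. If $\mathfrak a<0$, the bifurcation is supercritical and the periodic solutions are orbitally asymptotically stable. If $\mathfrak a>0$, it is subcritical.*

## 3. A Local Normal Form

We write $\|\cdot\|$ for the $L^2$ norm and $\|\mathbf w\|_j=\sum_{|a|\le j}\|(\varepsilon\partial)^a\mathbf w\|$. Error terms in equations are measured in $L^2$. We put
$$\mathbf h=(L-\lambda)\mathbf w,\qquad\mu=\lambda-\sigma_0.$$
The operator $L$ is a bounded perturbation of a non-positive self-adjoint operator with compact resolvent. Hence its eigenvalues with $\operatorname{Re}\lambda\ge\sigma_0-1$ are uniformly bounded. For bounded $\lambda$, elliptic regularity gives $\|\mathbf w\|_2\le C(\|\mathbf w\|+\|\mathbf h\|)$.

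### (a) Localisation

**Lemma 4.** *Let $\lambda\to\lambda_0$ with $\operatorname{Re}\lambda_0\ge\sigma_0$, and let $\chi$ be smooth with $\partial_{\mathbf n}\chi=0$. If $\lambda_0=\sigma_0$, assume that $\chi$ vanishes near $x_0$. Then $\|\chi\mathbf w\|_2\le C(\|\mathbf h\|+\varepsilon\|\mathbf w\|)$.*

*Proof.* For $x\in\operatorname{supp}\chi$, the matrices $\mathbf J(x)-\kappa^2\mathbf D-\lambda$ have uniformly bounded inverses. Expanding in Neumann eigenfunctions, so does the operator $L-\lambda$ with $\mathbf J$ frozen at $x$. Apply this to each $\chi_j\chi\mathbf w$, where $\chi_j$ is a fine partition of unity with $\partial_{\mathbf n}\chi_j=0$. The freezing error can be absorbed on the left, and the commutators are $O(\varepsilon\|\mathbf w\|_1)$. Elliptic regularity completes the estimate. ∎

### (b) An Energy Identity

Replacing $v$ by $-v$ if necessary, take $f_v<0<g_u$ near $x_0$. Set
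$$\rho=\left(\frac{D_v|f_v|}{D_u|g_u|}\right)^{1/4},\qquad \mathbf r=(\rho,\rho^{-1}),\qquad\mathbf r'=(\rho,-\rho^{-1}).$$
In this basis,
$$\mathbf D^{-1}(\mathbf J-\lambda)=\begin{pmatrix}m_\lambda&A_\lambda+S\\A_\lambda-S&m_\lambda\end{pmatrix}.$$
In particular we may take $\mathbf r_0=\mathbf r(x_0)$. Also $\nabla\mathbf r=-\frac\gamma2\,c\,\mathbf r'$ and $\nabla\mathbf r'=-\frac\gamma2\,c\,\mathbf r$. This rotation of the basis is the source of the drift.

Let $\chi_0$ be a cutoff with small support, equal to $1$ near $x_0$, with $\partial_{\mathbf n}\chi_0=0$. Write
$$\chi_0\mathbf w=U\mathbf r+Z\mathbf r',\qquad \chi_0\mathbf D^{-1}\mathbf h=F_1\mathbf r+F_2\mathbf r',$$
and define
$$m=m_{\sigma_0},\qquad P=\varepsilon^2\nabla^2+m,\qquad \beta=A_{\sigma_0}+S>0,\qquad W=\gamma(\sigma_0-\sigma)\ge0 .$$
Suppose that $\mathbf w$ and $\mathbf h$ are bounded and $\mu\to0$. Lemma 4 gives $[L,\chi_0]\mathbf w=O(\varepsilon\|\mathbf h\|+\varepsilon^2)$. Using (2.1), we obtain
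$$PU+\beta Z=F_1+O(|\mu|+\varepsilon), \tag{3.1}$$
$$PZ-(W+\gamma\mu)U-\gamma\varepsilon^2c\cdot\nabla U=F_2+O(|\mu|\|Z\|+\varepsilon\|\mathbf h\|+\varepsilon^2). \tag{3.2}$$

The boundary conditions become $\partial_{\mathbf n}U=\frac\gamma2(c\cdot\mathbf n)Z$ and $\partial_{\mathbf n}Z=\frac\gamma2(c\cdot\mathbf n)U$. Therefore
$$\mathcal B:=\langle PZ,U\rangle-\langle Z,PU\rangle=\frac{\gamma\varepsilon^2}2\int_{\partial\Omega}(c\cdot\mathbf n)(|U|^2-|Z|^2)$$
is real, and is $O(\varepsilon)$ by the trace inequality. It vanishes if $x_0$ is interior. Substituting (3.1) and (3.2) gives
$$\gamma\mu\|U\|^2+\langle WU,U\rangle+\langle\beta Z,Z\rangle+\gamma\varepsilon^2\langle c\cdot\nabla U,U\rangle=\mathcal B+O\big(\|\mathbf h\|+(|\mu|+\varepsilon)\|Z\|+\varepsilon^2\big). \tag{3.3}$$
The real part yields
$$\|Z\|^2+\langle WU,U\rangle\le C(|\mu|+\varepsilon+\|\mathbf h\|). \tag{3.4}$$
So if $\|\mathbf w\|=1$ and $\mathbf h\to0$, then $\|U\|$ is bounded below, $U$ concentrates at $x_0$, and $\mathbf w=U\mathbf r_0+o(1)$.

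**Lemma 5.** *If $\varepsilon\le\eta\to0$, every eigenvalue with $\operatorname{Re}\lambda\ge\sigma_0-\eta$ satisfies $|\mu|\le C\eta$.*

*Proof.* Lemma 4 with $\chi=1$ shows that $\mu\to0$. By (3.3) and (3.4), both $\operatorname{Re}\mu$ and $|\operatorname{Im}\mu|$ are at most $C(\varepsilon+|\mu|^{3/2})$. Since $\operatorname{Re}\mu\ge-\eta$, the claim follows. ∎

Variation of $g_u/f_v$ is necessary for oscillatory onset. If $g_u=-Kf_v$ throughout $\Omega$, with $K>0$ constant, the eigenvalue equations give $\operatorname{Im}\lambda\,(K\|u\|^2-\|v\|^2)=0$. For eigenvalues tending to $\sigma_0$ we have $\|v\|^2/\|u\|^2\to\rho(x_0)^{-4}=KD_u/D_v\neq K$. These eigenvalues are therefore real.

## 4. Interior Onset

Take $x_0=0$ and write $\lambda=\sigma_0-\varepsilon\zeta$. Suppose that $\zeta$ and $\mathbf w$ are bounded and $\mathbf h=O(\varepsilon)$. Since $W\ge|x|^2/C$, (3.4) and (3.1) give
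$$\|xU\|+\|Z\|+\|(\varepsilon^2\nabla^2+k^2)U\|\le C\sqrt\varepsilon. \tag{4.1}$$

### (a) Confinement of the Spectrum

Let $\Sigma=\{V(\theta)+t+ib\cdot\theta:\ \theta\in\mathbb S^{n-1},\ t\ge0\}$.

**Lemma 6.** *If $\|\mathbf w\|=1$, $\mathbf h=o(\varepsilon)$ and $\zeta\to\zeta_0$, then $\zeta_0\in\Sigma$. Consequently $\|(L-\lambda)^{-1}\|\le C/\varepsilon$ for $\zeta$ in any compact set disjoint from $\Sigma$.*

*Proof.* Extend $m,\beta,W,c$ from $\operatorname{supp}\chi_0$ to $\mathbb R^n$, constant at infinity, with $\beta>0$ and with $W>0$ away from $0$. By (4.1), along a subsequence the distribution of $U$ in the wavevector $\xi=-i\varepsilon\nabla$ converges to a non-zero measure on $|\xi|=k$. Choose $k\theta$ in its support.

Let $\chi(\xi)$ be a smooth cutoff equal to $1$ near $k\theta$ and supported within distance $\delta$ of it. Put $U'=\chi(-i\varepsilon\nabla)U$ and $Z'=\chi(-i\varepsilon\nabla)Z$. Then $\|U'\|$ is bounded below, $\|xU'\|=O(\sqrt\varepsilon)$, and
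$$\varepsilon\nabla U'=ik\theta U'+O(\delta\|U'\|).$$

For any of the coefficients $a$, Taylor expansion in the kernel gives
$$\|[\chi(-i\varepsilon\nabla),a]\phi\|\le C\varepsilon\||\nabla a|\phi\|+C\varepsilon^2\|\phi\|.$$
As $\nabla W(0)=0$, the pair $(U',Z')$ satisfies (3.1) with error $O(\varepsilon)$ and (3.2) with error $o(\varepsilon)$. Repeating the derivation of (3.3),
$$\gamma\varepsilon\big(\zeta-ib\cdot\theta+O(\delta)\big)\|U'\|^2=\mathcal E+o(\varepsilon),\qquad \mathcal E=\langle WU',U'\rangle+\langle\beta Z',Z'\rangle . \tag{4.2}$$

To bound $\mathcal E$ below, let $\ell(x)$ be $\theta\cdot Hx/\sqrt{\theta\cdot H\theta}$ multiplied by a cutoff equal to $1$ near $0$. By Cauchy–Schwarz for $H$, a sufficiently small support ensures $\gamma\beta\ell^2\le2(1+\delta)\beta_0W$. Integration by parts gives
$$|\operatorname{Im}\langle PU',\ell U'\rangle|=\varepsilon^2|\operatorname{Im}\langle\nabla\ell\cdot\nabla U',U'\rangle|=\varepsilon\big(k\sqrt{\theta\cdot H\theta}+O(\delta)\big)\|U'\|^2+o(\varepsilon).$$
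By (3.1), the left side is at most
$$\|\beta^{1/2}Z'\|\,\|\beta^{1/2}\ell U'\|+o(\varepsilon)\le\left(\frac{(1+\delta)\beta_0}{2\gamma}\right)^{1/2}\mathcal E+o(\varepsilon).$$
Hence $\mathcal E\ge\gamma\varepsilon(V(\theta)-O(\delta))\|U'\|^2+o(\varepsilon)$. Insert this in (4.2), let $\varepsilon\to0$, and then let $\delta\to0$. This proves $\zeta_0\in\Sigma$. The resolvent bound follows by contradiction, since $L-\lambda$ has Fredholm index zero. ∎

### (b) A Trace Formula

Lemma 6 does not produce any eigenvalues, and for a non-normal operator approximate eigenfunctions alone do not either. We therefore compute traces. Let $\sigma_0-\varepsilon\zeta_j$ be the eigenvalues, counted with algebraic multiplicity, and put
$$\varrho=k/\sqrt\varepsilon,\qquad\nu_\varepsilon=\varrho^{1-n}\sum_j\delta_{\zeta_j},\qquad q=3n+1.$$

**Proposition 7.** *Every sequence $\varepsilon\to0$ has a subsequence along which $\nu_\varepsilon$ converges vaguely to a measure $\nu$ supported in $\Sigma$. Any such limit satisfies*
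$$\int(1+|z|)^{-q}d\nu<\infty,\qquad\int e^{-Tz}\,d\nu(z)=\Theta(T)\quad(\operatorname{Re}T>0).$$

*Proof.* Fix $\zeta<0$ and let $R=\varepsilon(\lambda-L)^{-1}$. It is uniformly bounded by Lemma 6, and its eigenvalues are $(\zeta_j-\zeta)^{-1}$. Extend functions by zero and rescale unitarily to $y=x/\sqrt\varepsilon$. We use Weyl's inequality, Lidskii's theorem and the Golden–Thompson inequality [18], and write $\|\cdot\|_{S_q}$ for the Schatten norm.

*Step 1: Schatten bound.* For $\mathbf w=R\mathbf g$, let $R_1\mathbf g=U$, and write $R=\mathbf r_0R_1+R_2$. By (4.1), $G^{1/2}R_1$ is bounded, where
$$G=1+|y|^2+(|{-i\nabla_y}|-\varrho)^2.$$
Applying Golden–Thompson to $e^{-tG}$ and integrating in $t$,
$$\operatorname{tr}G^{-q/2}\le(2\pi)^{-n}\iint\big(1+|y|^2+(|\eta|-\varrho)^2\big)^{-q/2}dy\,d\eta\le C\varrho^{n-1}.$$
By (4.1) and Lemma 4, $\|R_2\|=O(\sqrt\varepsilon)$. Moreover $R_2$ is bounded into the norm $\|\cdot\|_1$ on $\Omega$, so Weyl's law gives $\|R_2\|_{S_{n+1}}^{n+1}\le C\varepsilon^{-n}$. Together these give $\|R_2\|_{S_q}\le C$. Thus
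$$\sum_j|\zeta_j-\zeta|^{-q}\le\|R\|_{S_q}^q\le C\varrho^{n-1}. \tag{4.3}$$
This proves vague compactness and the integrability of $\nu$. Lemma 6 gives its support.

*Step 2: the limit in a fixed direction.* Fix $\theta$, and suppose that $e^{-i\varrho\theta\cdot y}\mathbf g\rightharpoonup\mathbf g_0$ in $L^2(\mathbb R^n)$. Along a subsequence, $e^{-i\varrho\theta\cdot y}(U,Z/\sqrt\varepsilon)$ has a weak limit $(U_0,Z_0)$ with $yU_0\in L^2$. On test functions,
$$\varepsilon^{-1/2}e^{-i\varrho\theta\cdot y}Pe^{i\varrho\theta\cdot y}\to Q_\theta=2ik\,\theta\cdot\nabla_y+\nabla m(0)\cdot y.$$
The $\mathbf r'(0)$-component of $\mathbf D^{-1}\mathbf g$ is $\gamma\,\mathbf l_0\cdot\mathbf g$. Dividing (3.1) by $\sqrt\varepsilon$ and (3.2) by $\varepsilon$, we find $Q_\theta U_0=-\beta_0Z_0$ and
$$(\mathcal H_\theta+ib\cdot\theta-\zeta)U_0=\mathbf l_0\cdot\mathbf g_0,\qquad\mathcal H_\theta=\frac{Q_\theta^2}{\gamma\beta_0}+\frac12\,y\cdot Hy. \tag{4.4}$$
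As $U_0$ lies in the form domain of $\mathcal H_\theta$, it equals $R_\theta(\mathbf l_0\cdot\mathbf g_0)$, where $R_\theta=(\mathcal H_\theta+ib\cdot\theta-\zeta)^{-1}$. Only weak convergence was assumed, so we may iterate:
$$e^{-i\varrho\theta\cdot y}R^N\mathbf g\rightharpoonup\mathbf r_0\,R_\theta^N(\mathbf l_0\cdot\mathbf g_0). \tag{4.5}$$

The operator $\mathcal H_\theta$ acts separately on each line $y_\perp+\mathbb R\theta$. After a quadratic phase change it is a harmonic oscillator there, with eigenvalues $(2j+1)V(\theta)+E_\theta(y_\perp)$, $j\ge0$. Here $E_\theta(y_\perp)$ is the minimum of $\frac12y\cdot Hy$ on the line.

*Step 3: traces.* The coherent states $\phi_{y,\eta}(y')=\pi^{-n/4}e^{i\eta\cdot y'-|y'-y|^2/2}$ satisfy
$$(2\pi)^{-n}\iint|\phi_{y,\eta}\rangle\langle\phi_{y,\eta}|\,dy\,d\eta=I.$$
Let $\Pi_K$ be the part of this integral over $|y|\le K$, $||\eta|-\varrho|\le K$. The marginals of $(2\pi)^{-n}|\langle U,\phi_{y,\eta}\rangle|^2$ are Gaussian convolutions of $|U|^2$ and $|\widehat U|^2$. Chebyshev's inequality and (4.1) therefore give $\|(I-\Pi_K)R\|\le C(K^{-1}+\sqrt\varepsilon)$. For $N>q$, (4.3) then implies
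$$\varrho^{1-n}|\operatorname{tr}(I-\Pi_K)R^N|\le C(K^{-1}+\sqrt\varepsilon).$$

In $\operatorname{tr}\Pi_KR^N$, put $\eta=(\varrho+s)\theta$ and use (4.5) with dominated convergence. The matrix factor contributes $\mathbf l_0\cdot\mathbf r_0=1$. Letting $K\to\infty$,
$$\varrho^{1-n}\operatorname{tr}R^N\to(2\pi)^{-n}\iiint\langle R_\theta^N\phi_{y,s\theta},\phi_{y,s\theta}\rangle\,dy\,ds\,d\theta.$$
The coherent states factorise along and across $\theta$, and the integral along $\theta$ gives the trace on each line. Using Lidskii's theorem, with (4.3) to control the tails, we conclude that
$$\int\frac{d\nu(z)}{(z-\zeta)^N}=(2\pi)^{1-n}\int_{\mathbb S^{n-1}}\int_{\theta^\perp}\sum_{j\ge0}\frac{dy_\perp\,d\theta}{\big((2j+1)V+E_\theta+ib\cdot\theta-\zeta\big)^N}.$$

Take $\zeta=-N/T$, multiply by $(N/T)^N$, and let $N\to\infty$. Then $(1+Tz/N)^{-N}\to e^{-Tz}$, dominated by $(1+T\operatorname{Re}z/q)^{-q}$. The formula for $\Theta$ follows from
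$$\int_{\theta^\perp}e^{-TE_\theta}dy_\perp=\Big(\frac{2\pi}T\Big)^{(n-1)/2}\frac{2V}{\sqrt{\alpha\det H}},\qquad\sum_{j\geq0}e^{-(2j+1)TV}=\frac1{2\sinh TV}.$$
It extends to $\operatorname{Re}T>0$ by analyticity. ∎

### (c) Proof of Theorem 1

*Part (i).* The measure $\nu$ is supported on $\operatorname{Im}z=\pm b$, and is symmetric under conjugation because $L$ is real. Since $\Theta(T)=\cos(Tb)/\sinh(TV)$, we have
$$\int e^{-T\operatorname{Re}z}d\nu=\frac1{\sinh TV}.$$
By uniqueness of Laplace transforms, $\nu$ consists of unit masses at $(2j+1)V\pm ib$. For $n=1$ the $\nu_\varepsilon$ are counting measures, so exactly one $\zeta_j$ approaches each mass. Lemma 5 excludes other eigenvalues from the half-plane.

*Part (ii).* Let $z_*=\min\operatorname{Re}\operatorname{supp}\nu$. Since $|\operatorname{Im}z|\le|b|$ on $\Sigma$, admissible $T_0,T$ satisfy
$$|\Theta(T)|\le e^{-z_*(T-T_0)}\int e^{-T_0\operatorname{Re}z}d\nu\le e^{-z_*(T-T_0)}\frac{\Theta(T_0)}{\cos(T_0|b|)}.$$
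Hence $z_*\le\Gamma$. By Lemmas 5 and 6, the rescaled leading eigenvalues are bounded, with limit points in $\Sigma\cap\{\operatorname{Re}z\le\Gamma\}$. If $\Gamma<V_\perp$, this compact set misses the real axis.

As an infimum of continuous expressions, $\Gamma$ is upper semicontinuous in $(\alpha H,b)$, while $V_\perp$ is continuous for $b\ne0$. So the condition is open.

Now let the least eigenvalue of $H$ be simple, and let $b$ be parallel to $e_1$ or zero. The minima $\pm e_1$ of $V$ are non-degenerate, and are also critical points of $b\cdot\theta$. Laplace's method gives
$$\Theta(T)=T^{1-n}e^{-TV(e_1)}\big(\operatorname{Re}(Ae^{-iT|b|})+o(1)\big),$$
with $A\ne0$, and $A>0$ if $b=0$. Letting $T\to\infty$ along a suitable sequence shows that $\Gamma\le V(e_1)$. For $b\neq0$ parallel to $e_1$, this gives $\Gamma<V_\perp$ and leaves only the limit points $V(e_1)\pm i|b|$. Upper semicontinuity at $b=0$ gives the claim for small $b$, because $V_\perp>V(e_1)$ for any fixed direction not orthogonal to $e_1$.

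*Part (iii).* The upper bound on the count is (4.3). If the lower bound failed for every $C$, a diagonal subsequence would give a limit $\nu$ supported in $|\operatorname{Im}z|\le b'$. We rule this out.

Choose $i$ and the sign of $e_i$ so that $b\cdot e_i=b_*$. Let $t_0=\pi l_0/V(e_i)$, with integer $l_0\to\infty$, and let $E=e^{\delta t_0}$ with $\delta>0$ small. Take a smooth $\varphi$ with $\varphi(0)=1$, compactly supported in $|t|<\pi/V(e_i)$. Define
$$I=\iint t^{(n-1)/2}\varphi(t-t_0)\,e^{it(E-z)}\,dt\,d\nu(z).$$
Integration by parts in $t$ and the integrability of $\nu$ give
$$|I|\le Ct_0^{(n-1)/2}E^qe^{b't_0}. \tag{4.6}$$

On the other hand, apply Proposition 7 with $T=T'+it$ and let $T'\downarrow0$. This shows that $I$ is a fixed non-zero multiple of
$$\sum_{j\ge0}\int_{\mathbb S^{n-1}}V\int\varphi(t-t_0)\,e^{t\,b\cdot\theta}e^{it(E-(2j+1)V)}\,dt\,d\theta.$$
Including the terms $j<0$ changes this by $O(E^{-N}e^{|b|t_0})$, for any $N$. Poisson summation then turns it into
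$$\pi\sum_l(-1)^l\int_{\mathbb S^{n-1}}\varphi\Big(\frac{\pi l}V-t_0\Big)\,e^{\pi l\,b\cdot\theta/V}\,e^{i\pi lE/V}\,d\theta.$$

There are $O(t_0)$ non-zero terms, each with $l$ comparable to $t_0$. Derivatives of order $N$ of the amplitudes are $O(t_0^Ne^{t_0b\cdot\theta})$. The phase $1/V$ has only the non-degenerate critical points $\pm e_1,\dots,\pm e_n$. Apply stationary phase [19, Theorem 7.7.5] to an order so high that $E^{-N}e^{|b|t_0}$ is exponentially small.

The point $e_i$ contributes only for $l=l_0$, with modulus comparable to $(t_0E)^{-(n-1)/2}e^{b_*t_0}$. Every other critical point has $b\cdot\theta<b_*$, so its contribution is exponentially smaller. This contradicts (4.6) once $\delta(q+\frac{n-1}2)<b_*-b'$. ∎

## 5. Boundary Onset

We now prove Theorem 2. Put $\eta=\varepsilon^{3/4}$.

### (a) Existence of a Near-Critical Eigenvalue

Use Cartesian coordinates at $x_0$, with $x_1$ tangential and $x_2$ inward. For a non-zero $\phi\in C_c^\infty(\mathbb R\times(1,2))$, take
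$$U=e^{ikx_1/\varepsilon}\phi(x_1/\varepsilon^{1/2},\,x_2/\varepsilon^{4/5}),\qquad Z=-PU/\beta.$$
These are supported inside $\Omega$. Each application of $P$ gains a factor $\varepsilon^{2/5}$. Also $W=O(\varepsilon^{4/5})$ on the support, since $\partial_{x_1}W(x_0)=0$. Hence $\mathbf w=U\mathbf r+Z\mathbf r'$ satisfies
$$\|(L-\sigma_0)\mathbf w\|\le C\varepsilon^{4/5}\|\mathbf w\|. \tag{5.1}$$

Suppose there is no eigenvalue in $|\mu|<3\eta$. We use Bandtlow's bound [20]: an operator $K\in S_q$ satisfies
$$\|(z-K)^{-1}\|\le d^{-1}\exp\big(C_q(1+\|K\|_{S_q}^q/d^q)\big),\qquad d=\operatorname{dist}(z,\operatorname{spec}K).$$
Apply it to $K=(\lambda_1-L)^{-1}$ with $\lambda_1$ large and fixed, for which $\|K\|_{S_q}^q\le C\varepsilon^{-2}$ by Weyl's law. This gives $\|(L-\lambda)^{-1}\|\le\exp(\varepsilon^{-N})$ on $|\mu|\le2\eta$, for some $N$.

Let $\omega=\varepsilon^{7/9}$, and consider the rectangle $|\operatorname{Re}\mu|\le\eta$, $|\operatorname{Im}\mu|\le\omega$. On its horizontal sides, if $\|\mathbf w\|=1$ and $\|\mathbf h\|\le\omega$, the imaginary part of (3.3), together with (3.4), gives
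$$\omega\le C(\|\mathbf h\|+\varepsilon+\eta^{3/2}).$$
So the resolvent is $O(1/\omega)$ there.

Apply the maximum principle to $\exp(-\cosh(\mu/\omega))(L-\lambda)^{-1}$. The scalar factor is bounded by $1$ on the rectangle. It is doubly exponentially small on the vertical sides, as $\eta/\omega=\varepsilon^{-1/36}$. Thus $\|(L-\sigma_0)^{-1}\|\le C\varepsilon^{-7/9}$, contradicting (5.1).

By Lemma 5, every leading eigenvalue therefore has $|\mu|\le C\eta$.

### (b) Direction and Frequency of the Leading Mode

Let $\mathbf w$ be a normalised leading eigenfunction. Use arclength $s$ along the boundary and distance $y$ from it. Near $x_0$ we have $W\ge y/C$, so (3.4) and (3.1) give
$$\int y|U|^2\le C\varepsilon^{3/4},\qquad\|P_0U\|\le C\varepsilon^{3/8},\qquad P_0=\varepsilon^2\partial_y^2+\varepsilon^2\partial_s\,a(s,y)\,\partial_s+m.$$
Here $a(s,0)=1$, the omitted first-order terms are $O(\varepsilon)$, and we integrate with respect to $ds\,dy$.

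Let $\psi(y)=\ell(1-e^{-y/\ell})$ with $\ell=\varepsilon^{2/3}$. Pair $P_0U$ with $\psi\,\partial_yU$. The pairing is $O(\varepsilon^{3/8}\ell/\varepsilon)=o(1)$. Since $\psi(0)=0$ and $\psi\le\ell$, its real part gives
$$\int\psi'\big(|\varepsilon\partial_yU|^2-a|\varepsilon\partial_sU|^2+m|U|^2\big)=o(1).$$
We may replace $\psi'$ by $1$. Indeed,
$$\int(1-\psi')|U|^2\le\ell^{-1}\int y|U|^2=o(1),$$
and integration by parts gives
$$\int(1-\psi')|\varepsilon\nabla U|^2\le C\|(1-\psi')U\|+C\varepsilon/\ell=o(1).$$

Pairing $P_0U$ with $U$ gives instead
$$\int\big(-|\varepsilon\partial_yU|^2-a|\varepsilon\partial_sU|^2+m|U|^2\big)=o(1).$$
Subtracting, we find $\|\varepsilon\partial_yU\|=o(1)$.

Now pair $P_0U$ with $\varphi(\xi_s)U$, where $\xi_s=-i\varepsilon\partial_s$ acts on the closed boundary curve and $\varphi\in C_c^\infty$. As $U$ concentrates at $x_0$, we obtain
$$\langle(k^2-\xi_s^2)\varphi(\xi_s)U,U\rangle\to0.$$
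So the tangential wavenumber concentrates at $\pm k$. Since $\|\chi_0\mathbf w-U\mathbf r_0\|_1\to0$ by interpolation, both conclusions also hold for $\chi_0\mathbf w$.

Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $k$, and put $\mathbf w'=\chi(\xi_s)\chi_0\mathbf w$. Conjugating $\mathbf w$ and $\lambda$ if necessary, $\|\mathbf w'\|$ is bounded below. It satisfies the Neumann condition, and the commutator expansion gives
$$\|(L-\lambda)\mathbf w'\|\le C\varepsilon\|\chi'(\xi_s)\chi_0\mathbf w\|+C\varepsilon^2=o(\varepsilon).$$
Also $\varepsilon\nabla\mathbf w'=ik\tau\mathbf w'+o(1)$, with $\tau$ oriented by $s$. Apply (3.3) to $\mathbf w'$ and take imaginary parts. As $\mathcal B$ is real and $\eta^{3/2}=o(\varepsilon)$, we obtain
$$\operatorname{Im}\lambda=-\varepsilon\,b\cdot\tau+o(\varepsilon).\qquad∎$$

The leading mode thus consists of stripes that meet the boundary at right angles and travel along it.

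## 6. Nonlinear Kinetics

### (a) Proof of Theorem 3

Section 4 argues along sequences $\varepsilon\to0$. Its proofs are unchanged if $\mathbf J=\mathbf J(\cdot,p)$ with $p=O(\varepsilon)$, provided $x_0,k,\sigma_0$ are evaluated at $p$. They also allow a real perturbation of $\mathbf J$ that is uniformly $o(\varepsilon)$, since this only adds $o(\varepsilon\|\mathbf w\|)$ to $\mathbf h$. Note that $\sigma_0(p)=\sigma'p+O(p^2)$.

*The base state.* Put $\mathbf u_2=-\mathbf J^{-1}\mathbf D\partial_x^2\mathbf u^*$. Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi'(0)=1$, and set
$$\mathbf u_a=\mathbf u^*+\varepsilon^2\mathbf u_2-\varepsilon^3\sum_{j=0,1}\partial_x\mathbf u_2(j)\,\psi\big((x-j)/\varepsilon\big).$$
This satisfies the boundary conditions. Its residual in the steady equation, and the $p$-derivative of that residual, are $O(\varepsilon^{7/2})$ in $L^2$.

Because $b\ne0$, the set $\Sigma$ misses the real axis, and Lemma 6 gives $\|L^{-1}\mathbf h\|_1\le C\varepsilon^{-1}\|\mathbf h\|$. Write $\mathbf u=\mathbf u_a+\mathbf z$. The remaining terms in the equation for $\mathbf z$ have $L^2$ Lipschitz constant $O(\varepsilon^2+\|\mathbf z\|_\infty)$, and $\|\mathbf z\|_\infty\le C\varepsilon^{-1/2}\|\mathbf z\|_1$. The contraction principle gives a solution with $\|\mathbf z\|_1=O(\varepsilon^{5/2})$, smooth in $p$.

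Differentiating its equation gives $\|\partial_p\mathbf z\|_1=O(\varepsilon^{3/2})$. The exact Jacobian therefore satisfies $\mathbf J_\varepsilon=\mathbf J+O(\varepsilon^2)$ and $\partial_p\mathbf J_\varepsilon=\partial_p\mathbf J+O(\varepsilon)$ uniformly.

*The crossing.* From now on $L$ is the exact linearisation. By Theorem 1(i), its leading pair is simple, with
$$\lambda=\sigma'p-\varepsilon V-i\varepsilon b+o(\varepsilon).$$
The rest of the spectrum lies at least $\varepsilon V$ further left.

Normalise the eigenfunction in $L^2(dy)$, where $y=(x-x_0)/\sqrt\varepsilon$. Split $U$ smoothly into parts $U_\pm$ containing the wavenumbers near $\pm k$. By (4.1), the functions $e^{\mp i\varrho y}U_\pm$ are bounded in $H^1(dy)$ and in $L^2(y^2dy)$. They are therefore precompact in $L^2\cap L^\infty$.

Their limits solve the homogeneous form of (4.4). For $\theta=-1$ the only solution is zero, and for $\theta=1$ it is the Gaussian ground state $\Phi$ of $\mathcal H_1$. The remainder $\mathbf w-U\mathbf r_0$ is $O(\sqrt\varepsilon)$ in $L^2$ with second $y$-derivative $O(1/\varepsilon)$, so it also tends to zero uniformly.

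Transposing $\mathbf J$ reverses $b$ and leaves $\mathcal H_1$ unchanged. After normalisation, the eigenfunction and its adjoint thus satisfy
$$\mathbf w=\mathbf r_0e^{i\varrho y}\Phi+o(1),\qquad\mathbf w^\dagger=\mathbf l_0e^{i\varrho y}\Phi+o(1)\quad\text{in }L^2\cap L^\infty, \tag{6.1}$$
with $\|\Phi\|=1$ and $\langle\mathbf w,\mathbf w^\dagger\rangle=1$. This is the stated travelling packet. Moreover
$$\partial_p\lambda=\langle\partial_p\mathbf J_\varepsilon\mathbf w,\mathbf w^\dagger\rangle\to\mathbf l_0\cdot\partial_p\mathbf J(x_0,0)\,\mathbf r_0=\sigma'.$$
So a simple non-real pair crosses the imaginary axis exactly once, transversally, while the rest of the spectrum is stable. These are the hypotheses of the Hopf theorem for parabolic equations [21].

*Criticality.* The bifurcation is supercritical, with stable orbits, if the following coefficient is negative, and subcritical if it is positive [22]:
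$$\operatorname{Re}\big\langle B_3(\mathbf w,\mathbf w,\bar{\mathbf w})-2B(\mathbf w,L^{-1}B(\mathbf w,\bar{\mathbf w}))+B(\bar{\mathbf w},(2\lambda-L)^{-1}B(\mathbf w,\mathbf w)),\ \mathbf w^\dagger\big\rangle. \tag{6.2}$$
Here the derivatives of $\mathbf f$ are taken along $\mathbf u_\varepsilon$. Both inverses have norm $O(1/\varepsilon)$ by Lemma 6.

The symbol $\mathbf J(x,0)-\xi^2\mathbf D$ is invertible except at $(x_0,\pm k)$. Two applications of Lemma 4 and the semiclassical elliptic parametrix [23] show that, up to $O(\varepsilon^2)$, $\mathbf w$ is localised near these two points. The quadratic terms are then localised near $x_0$ and $\xi\in\{0,\pm2k\}$, to the same accuracy.

The symbol is invertible there, so a parametrix solves each linear problem in (6.2) with residual $O(\varepsilon^2)$. It differs from the true solution by $O(\varepsilon)$. Using (6.1), we obtain in $L^2(dy)$
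$$L^{-1}B(\mathbf w,\bar{\mathbf w})=|\Phi|^2\,\mathbf J^{-1}B(\mathbf r_0,\mathbf r_0)+o(1),$$
$$(2\lambda-L)^{-1}B(\mathbf w,\mathbf w)=e^{2i\varrho y}\Phi^2\,(4k^2\mathbf D-\mathbf J)^{-1}B(\mathbf r_0,\mathbf r_0)+o(1),$$
with the right sides evaluated at $x_0$ and $p=0$. Hence (6.2) tends to $\mathfrak a\int|\Phi|^4dy$. ∎

### (b) A Single Morphogen Gradient

Consider the Schnakenberg kinetics $f=a-u+u^2v$, $g=s(x)-u^2v$, with $\mathbf D=\operatorname{diag}(1,d)$. Then $u^*=a+s$. By (2.1), near threshold $\sigma$ is a positive smooth multiple of
$$\frac{u^*}2\Big(1-\frac{2u^*}{\sqrt d}-\frac{u^{*2}}d\Big)-a.$$
The first term has a non-degenerate maximum $a_c$ at $u_c=\sqrt d\,(\sqrt7-2)/3$. For $d=30$ we have $u_c\approx1.18$ and $a_c\approx0.31$, and the kinetics are stable there.

Let $s(x)$ be monotone, flat at the ends, and close to $u_c-a_c$, passing through this value at $x_0$ with $s'(x_0)>0$. Theorem 3 applies with $p=a_c-a$. Since $|g_u/f_v|=2s/u^{*3}$,
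$$c(x_0)=\frac d{d-1}\Big(\frac1{s(x_0)}-\frac3{u_c}\Big)s'(x_0)<0.$$
As $a$ is lowered, the first unstable mode therefore travels down the gradient.

## 7. Outlook

The pointwise dispersion relation locates the first instability, but it does not determine whether that instability is stationary. It depends on $f_v$ and $g_u$ only through their product, whereas the drift depends on their ratio. Two media can therefore have identical local dispersion relations, with a real leading eigenvalue in one and a non-real one in the other.

Several cases remain open. For an interior maximum with $n\ge2$, we have shown that the *first* instability oscillates only when $\Gamma<V_\perp$. For other generic media, Theorem 1(iii) gives many oscillatory modes within $O(\varepsilon)$ of it. We have also not treated boundary maxima for $n\ge3$.

The drift can vanish for structural reasons. If the medium depends on one heterogeneous parameter, then $b=0$ when $x_0$ is a critical point of that parameter. Likewise $b\cdot\tau=0$ when $x_0$ is a critical point of its boundary values. Deciding such cases would require a higher-order analysis.

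Finally, Theorem 3 describes periodic solutions only near the bifurcation, in a range that depends on $\varepsilon$. We do not know whether this branch continues to the moving spikes of [6–8]. If it does, those far-from-equilibrium oscillations would originate in the linear instability of the base state.
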